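# A short proof that oscillatory motions accumulate at collision in the restricted three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guardia, Lamas and Seara proved that, in the planar circular restricted three-body problem with small mass ratio, every combination of past and future final motions occurs arbitrarily close to collision with the heavy primary. They also constructed a shift on infinitely many symbols accumulating at collision and at infinity, and arbitrarily large ejection–collision orbits. We give a short, self-contained proof of all three results. It uses no invariant manifold theorem, no lambda lemma and no computer assistance. The ingredients are a maximum principle for a scalar equation, one integral estimated by hand, and one contraction.

## 1. Introduction

### Setting and statements

Identify the plane with $\mathbb C$. In rotating coordinates the Sun, of mass $1-\mu$, is at $-\mu$, and Jupiter, of mass $\mu$, is at $1-\mu$. The Hamiltonian is $H=E-\Theta$, where

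$$E=\tfrac12|p|^2-U,\qquad \Theta=\operatorname{Im}(\bar qp),\qquad U=\frac{1-\mu}{|q+\mu|}+\frac{\mu}{|q-1+\mu|}.$$

The equations of motion are $\dot q=p-iq$ and $\dot p=-ip+\nabla U$. We call $E$ the *energy* (it is not conserved) and $\{H=h\}$ the *level* $h$. The reflection $(q,p)^*=(\bar q,-\bar p)$ reverses time and preserves $E$ and $\Theta$.

Chazy's classes of final motions as $t\to\pm\infty$ are as follows; $|p|$ is the speed in the inertial frame.

- $\mathcal H^\pm$ (hyperbolic): $|q|\to\infty$ and $|p|\to c>0$.
- $\mathcal P^\pm$ (parabolic): $|q|\to\infty$ and $|p|\to0$.
- $\mathcal B^\pm$ (bounded): $\limsup|q|<\infty$.
- $\mathcal{OS}^\pm$ (oscillatory): $\liminf|q|<\limsup|q|=\infty$.

Orbits in an intersection $X^+\cap Y^-$ of two classes are defined for all time and have no collisions.

Let $\mathcal S$ be the set of collisions with the Sun. On a fixed level $|p|\to\infty$ at the Sun, so closures are taken in the regularized level, where $\mathcal S$ is a circle (Section 3). An *ejection orbit* starts at $\mathcal S$. An *ejection–collision orbit* starts and ends there.

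**Theorem A.** *There is $\mu_0>0$ such that for every $\mu\in(0,\mu_0)$ the following hold on some level $h=O(\mu)$.*

1. *For all $X,Y\in\{\mathcal H,\mathcal P,\mathcal B,\mathcal{OS}\}$ we have $\overline{X^+\cap Y^-}\cap\mathcal S\ne\emptyset$.*
2. *There are orbits such that, both as $t\to+\infty$ and as $t\to-\infty$,*
$$\limsup|q|=\infty,\quad\liminf|q+\mu|=0,\quad\limsup|\dot q|=\infty,\quad\liminf|\dot q|<\infty.$$
3. *For every $\varepsilon>0$ there is a collision-free periodic orbit with $\sup|q|\ge1/\varepsilon$ and $\inf|q+\mu|\le\varepsilon$.*
4. *There is a section $\Pi$, transverse to the flow, whose first return map has an invariant set $\mathcal X$ on which it is topologically conjugate to the shift on $\mathbb N^{\mathbb Z}$. The orbits through $\mathcal X$ are collision-free. The closure $\overline{\mathcal X}$ meets $\mathcal S$, and the orbits through $\overline{\mathcal X}$ include a parabolic ejection orbit and orbits in $\mathcal P^+\cap\mathcal P^-$.*

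**Theorem B.** *For every $M>0$ there is $\mu_0>0$ such that, if $0<\mu<\mu_0$ and $|h|\le M\mu$, the level $h$ contains ejection–collision orbits with $\sup|q|$ arbitrarily large.*

### Previous results

Oscillatory motions were discovered by Sitnikov [Si], and related to symbolic dynamics by Alekseev [Al] and Moser [Mo]. In the present problem they were constructed by Llibre and Simó [LS] for small $\mu$, and by Guardia, Martín and Seara [GMS] for all $\mu\in(0,\frac12]$. Those orbits stay far from the primaries.

Theorems A and B are due to Guardia, Lamas and Seara [GLS1]. In the arXiv numbering, A(1–3) is their Theorem 1.5, A(4) is their Theorem 1.6, and B is their Theorem 1.7, which is stated there for some $M>0$. The same authors treat collision with Jupiter in [GLS2]. Pasiut [Pa], building on work with Capiński [CP], gives a computer-assisted proof of related statements for $\mu=1/82$. To my knowledge, the only previous proof of Theorem A is that of [GLS1], which is also computer-assisted.

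### What is new

The contribution is the proof.

| Step | In [GLS1] | Here |
|---|---|---|
| Near infinity | McGehee's stable manifold theorem [Mc] and Moser's local analysis | A scalar maximum principle (Lemmas 1 and 2) |
| Near collision | Blow-up, Fenichel theory, normal forms and a $C^1$ lambda lemma | Smooth dependence in Levi-Civita variables (Lemma 3) |
| Nondegeneracy | Interval arithmetic | An estimate by hand, for ejection directly away from Jupiter (Lemma 4) |
| Symbolic dynamics | A transverse, ordered "triple intersection" and an adaptation of Moser's horseshoe | One contraction, which also yields the escaping orbits (Proposition 5) |
| Theorem B | Transversality and spiralling | Symmetry and the intermediate value theorem |

Beyond calculus and basic ODE theory, we use only the contraction principle and Levi-Civita's change of variables [LC]. As a by-product, $M$ in Theorem B is arbitrary.

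Several ideas are borrowed. From [GLS1] comes the plan of choosing a level on which a doubly parabolic orbit passes through collision. Our function $G$ is, up to sign, a truncation of their Melnikov function. Levi-Civita variables are combined with reversibility in [CP, Pa]. Comparing orbits by their launch speed is familiar from the Sitnikov problem [Al, Mo]. Describing long passages by boundary data goes back to Shilnikov [Sh], and solving for a whole orbit in a sequence space is in the spirit of the anti-integrable limit [AA].

We cut orbits at a large circle $|q|=\rho$. Section 2 treats the pieces outside it, Section 3 the pieces inside, and Section 5 glues them.

## 2. Outside the circle

In this section $0<\mu\le\frac12$ and $|h|\le1$. The radius $\rho$ exceeds a sufficiently large absolute constant, and $C$ denotes constants independent of $\mu,h,\rho$.

### A scalar equation

Write $q=re^{-i\phi}$ and $x=1/r$. Since the origin is the centre of mass, $U=x+\mu x^3V(x,\phi,\mu)$ with $V$ smooth near $x=0$. On the level $h$ we have $\Theta=E-h$ and

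$$\dot\phi=\omega:=1-\Theta x^2,\qquad \ddot r=\Theta^2x^3+U_r,\qquad \dot E=-U_\phi .$$

Take the angle $\phi\in\mathbb R$ as independent variable. Denote $d/d\phi$ by a prime and put $v=r'$. Then

$$E=\tfrac12v^2\omega^2+\tfrac12\Theta^2x^2-U .$$

For $|v|\le1$ and small $x$, the right side, as a function of $E$, maps $[-1,1]$ into $(-1,1)$ and has derivative $O(x^2)$. So the equation determines $E\in(-1,1)$ as a smooth function of $(x,v,\phi,\mu,h)$. This function equals $v^2/2$ at $x=0$, and $E_v>0$ for $v>0$.

Substituting $\ddot r=\omega^2r''+v\dot\omega$ and $\dot\omega=2\Theta x^3v\omega-x^2\dot E$ gives

$$r''=F(\phi,r,v)=-x^2+x^3f,\qquad E'=\mu x^3g, \tag{1}$$

where $f$ and $g$ are smooth in $(x,v,\phi,\mu,h)$ up to $x=0$ and $2\pi$-periodic in $\phi$. In particular $F_r=2x^3+O(x^4)$. Hence, for $r\ge\rho$ and $|v|\le1$,

$$-2x^2\le F\le-\tfrac12x^2,\qquad F_r>0,\qquad |F_v|\le Cx^2,\qquad \tfrac12\le\omega\le2. \tag{2}$$

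### Excursions and rays

An *arc* is a solution of (1) with $r(a)=\rho$ and $v(a)=\nu\in(0,1]$, followed for as long as $r\ge\rho$. Since $E_v>0$, an arc is determined by its initial angle $a$ and its initial energy.

Along an arc $v$ decreases. Also $(v^2-4x)'=2v(F+2x^2)$, so $v^2-4x$ is nondecreasing while $v>0$ and nonincreasing while $v<0$. There are two cases.

- The speed $v$ vanishes at some point, the *apex*. Then $v^2<4x<1$ on the whole arc. By concavity the arc returns transversally to $r=\rho$ at a finite angle $b$. We call it an *excursion* on $[a,b]$.
- The speed $v$ stays positive and decreases to some $c\ge0$. Then $r\to\infty$, since otherwise $r''$ would stay below a negative constant. We call the arc a *ray* of terminal speed $c$, and put $b=\infty$. Along a ray $E\to c^2/2$, so $|p|\to c$.

In both cases (2) gives

$$\int_a^bx^2\,d\phi\le-2\int_a^br''\,d\phi\le4. \tag{3}$$

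By (2), the difference $\xi=r-\tilde r$ of two arcs satisfies $\xi''=P\xi+Q\xi'$ on their common domain, with $P>0$ and $|Q|\le Cx^2$. Equivalently, $(W\xi')'=WP\xi$, where $W=\exp(-\int Q)$. By (3), $W$ lies between two positive constants. Since $W\xi'$ increases while $\xi>0$, we obtain the following maximum principle.

> **(MP)** If $\xi\ge0$ and $\xi'>0$ at some point, then $\xi'$ stays above a positive constant from that point on.

**Lemma 1.** *For each $b>a$ there is exactly one excursion on $[a,b]$; call its initial energy $e(a,b)$. For each $c\in[0,\frac12]$ there is exactly one ray from $a$ of terminal speed $c$; call its initial energy $e_c(a)$. Moreover:*

1. *An arc from $a$ is an excursion if and only if its initial energy is less than $e_0(a)$.*
2. *$e(a,b)\to e_0(a)$ as $b\to\infty$, and $e_c(a)$ is continuous in $c$.*
3. *$e_0(a)$ is continuous in $(a,h)$, and $|e_0(a)|\le\mu$.*

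*Proof.* By continuous dependence and transversality, $b\in(a,\infty]$ is continuous in $(a,\nu,h)$. By (2), $b\to a$ as $\nu\to0$. Set $c=0$ for excursions. Then on every arc

$$c^2=\inf v^2=\max\{0,\ \sup(v^2-4x)\}.$$

The first expression is upper semicontinuous in $(a,\nu,h)$ and the second is lower semicontinuous, so $c$ is continuous. For $\nu=1$ we get $c^2\ge1-4/\rho\ge\frac14$.

By (MP), increasing $\nu$ strictly increases $b$ while $b$ is finite, and strictly increases $c$ afterwards. Hence there is $\nu_*\in(0,1)$ such that $b$ maps $(0,\nu_*)$ homeomorphically onto $(a,\infty)$, and $c$ maps $[\nu_*,1]$ homeomorphically onto an interval containing $[0,\frac12]$. Since $E_v>0$, this proves everything except item 3.

The conditions $\nu<\nu_*$ and $\nu>\nu_*$ mean $b<\infty$ and $c>0$ respectively. Both are open in $(a,\nu,h)$, so $\nu_*$ and $e_0$ are continuous. Finally, $E\to0$ on the ray with $c=0$. So (1) and (3) give $|e_0|\le\int|E'|\le C\mu/\rho\le\mu$. ∎

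The next estimate replaces the lambda lemma at infinity.

**Lemma 2.** *Consider two excursions, or two rays of the same terminal speed. Suppose that corresponding finite endpoints of their domains differ by at most $\delta$, and that the domains overlap in an interval $I$ of length $\ell\in(0,\infty]$. Then their initial energies differ by at most*

$$C_0\,(\mu\rho^{-2}+\ell^{-1})\,\delta,$$

*where $C_0$ is an absolute constant.*

*Proof.* At a finite endpoint of $I$, one arc has $r=\rho$. The other has $r\le\rho+\delta$, because $|v|\le1$. So $|\xi|\le\delta$ there.

By (MP) applied to $\pm\xi$, the function $|\xi|$ is first nonincreasing and then nondecreasing. For two rays the second stage is absent, because $\xi'\to0$. Therefore $|\xi|\le\delta$ on $I$, and $\int_I|\xi'|\le2\delta$. Since $|x-\tilde x|=x\tilde x|\xi|$, estimate (3) gives

$$\int_I\bigl(|x-\tilde x|+|v-\tilde v|\bigr)\,d\phi\le6\delta .$$

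As functions of $(x,v)$, the energy $E$ has Lipschitz constant at most $C$, and $E'=\mu x^3g$ has Lipschitz constant at most $C\mu\rho^{-2}$. Thus $\Delta=E-\tilde E$ satisfies $\int_I|\Delta|\le C\delta$ and $\int_I|\Delta'|\le C\mu\rho^{-2}\delta$. It follows that

$$\sup_I|\Delta|\le\inf_I|\Delta|+\int_I|\Delta'|\le C(\ell^{-1}+\mu\rho^{-2})\,\delta .$$

Between its initial angle and the left end of $I$, the energy of either arc changes by at most $C\mu\rho^{-3}\delta$. ∎

## 3. Inside the circle

### Regularization

Put $Z=q+\mu$ and $J=\operatorname{Im}(\bar Zp)$. On the level $h$, the definitions and the equations of motion give

$$E=h+J-\mu\operatorname{Im}p,\qquad \dot J=-\mu\Bigl(\operatorname{Re}p+\frac{\operatorname{Im}Z}{|Z-1|^3}\Bigr). \tag{4}$$

Levi-Civita's substitution is $Z=u^2$, $p=w/\bar u$, $dt=2|u|^2ds$. It gives $J=\operatorname{Im}(\bar uw)$, and turns the flow on the level $h$ into the Hamiltonian flow on $\{K=0\}$ of

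$$K=|u|^2(H-h)=\tfrac12|w|^2-(1-\mu)+\mu\operatorname{Im}(uw)-|u|^2\Bigl(h+J+\frac{\mu}{|u^2-1|}\Bigr).$$

This function is smooth in $(u,w,\mu,h)$ away from Jupiter. The *regularized level* is $\{K=0\}$ modulo $(u,w)\sim(-u,-w)$, and $\mathcal S=\{u=0\}$.

Let $\Sigma$ be the part of the surface $\{\operatorname{Re}(\bar uw)=0\}$ in this level that lies near $\mathcal S$. It has coordinates $\alpha=2\arg w$ (mod $2\pi$) and $J$. Indeed $u=-iJ/\bar w$ on $\Sigma$, and $K=0$ then determines $|w|\approx\sqrt2$ smoothly, for small $J$ and $\mu$. We record three properties.

- $\Sigma$ is transverse to the flow, since $\frac d{ds}\operatorname{Re}(\bar uw)=|w|^2$ at $u=0$.
- $\mathcal S$ is the circle $\{J=0\}$ in $\Sigma$.
- The reflection lifts to $(u,w)\mapsto(-\bar u,\bar w)$, and acts on $\Sigma$ by $(\alpha,J)\mapsto(2\pi-\alpha,J)$.

### From the Sun to the circle

For $\mu=h=J=0$, the orbit leaving $\Sigma$ with coordinate $\alpha$ is the radial parabolic orbit

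$$q=R(t)e^{i(\alpha-t)},\qquad p=\dot R(t)e^{i(\alpha-t)},\qquad R(t)=(9t^2/2)^{1/3}. \tag{5}$$

Here $\dot R=\sqrt{2/R}=(4/(3t))^{1/3}$ and $\ddot R=-R^{-2}$. We have $R(t_0)=1$ for $t_0=\sqrt2/3$, so the orbit avoids Jupiter whenever $\alpha\in\mathcal A:=(t_0,t_0+2\pi)$.

Define $\tau$ by $R(\tau)=\rho$. For $\alpha\in\mathcal A$ put $D=|Re^{i(\alpha-t)}-1|$ and

$$G(\alpha)=\frac{d}{d\alpha}\int_0^\tau\frac{dt}{D}-\int_0^\tau\dot R\cos(\alpha-t)\,dt-\dot R(\tau)\sin(\alpha-\tau). \tag{6}$$

**Lemma 3.** *Fix $\rho$. Let $J=\mu j$ and $h=\mu\eta$, with $(\alpha,j,\eta)$ in a compact subset of $\mathcal A\times\mathbb R^2$. For small $\mu$, the forward orbit of $(\alpha,J)\in\Sigma$ reaches $|q|=\rho$ without meeting $\Sigma$ or a primary at any positive time, and there it starts an arc. The initial angle $\Phi$ and initial energy $\Psi$ of this arc are smooth and satisfy*

$$\Phi=\tau-\alpha+O(\mu),\qquad \Psi/\mu=\eta+j+G(\alpha)+O(\mu)$$

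*in the $C^1$ norm with respect to $(\alpha,j,\eta)$.*

*Proof.* The orbits (5) reach the circle transversally in finite regularized time, with $E=0$ and $v=\sqrt{2/\rho}<1$. Along them $\operatorname{Re}(\bar uw)=R\dot R$ has $s$-derivative $2R(\dot R^2+R\ddot R)=2$.

By smooth dependence, for small $(J,h,\mu)$ the orbit still avoids Jupiter and starts an arc, and its data at the circle are smooth in $(\alpha,J,h,\mu)$. The function $\operatorname{Re}(\bar uw)$ still increases strictly on the way. This excludes a return to $\Sigma$ and a collision with the Sun.

Integrating (4) up to the time $T$ at which the circle is reached gives $\Psi=h+J+\mu\Gamma$, where

$$\Gamma=-\operatorname{Im}p(T)-\int_0^T\Bigl(\operatorname{Re}p+\frac{\operatorname{Im}Z}{|Z-1|^3}\Bigr)dt .$$

Because $p\,dt=2uw\,ds$, the function $\Gamma$ is smooth in $(\alpha,J,h,\mu)$. At $J=h=\mu=0$, formula (5) and the identity $\partial_\alpha D^{-1}=-R\sin(\alpha-t)/D^3$ give $\Gamma=G(\alpha)$ and $\Phi=\tau-\alpha$. Now substitute $J=\mu j$ and $h=\mu\eta$. ∎

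**Lemma 4.** *For every $\tau\ge\pi/2$:*

1. *$G'(\pi)>1/50$.*
2. *$G$ is unbounded above and below on $\mathcal A$.*

*Proof.* (1) Regard $G'(\pi)$ as a function $m(\tau)$. Differentiating (6) gives

$$m(\tau)=\dot R(\tau)\cos\tau+\int_0^\tau\Bigl(\dot R\sin t+\frac{R\cos t}{D^3}+\frac{3R^2\sin^2t}{D^5}\Bigr)dt .$$

On $[0,\pi/2]$ all three terms of the integrand are nonnegative. On that interval $\sin t\,dt$ is a probability measure of mean $1$, and $\dot R$ is convex. By Jensen's inequality,

$$m(\pi/2)\ge\dot R(1)=(4/3)^{1/3}>1.1 .$$

For $t\ge\pi/2$ we have $R^3\ge9\pi^2/8>11$, so $R>2.2$. Put $\gamma=1-1/R\in[\frac12,1]$. Using $\ddot R=-R^{-2}$ and $|D-R|\le1$, we find

$$\frac{dm}{dt}\ge R\cos t\,\bigl(D^{-3}-R^{-3}\bigr)\ge-R\bigl((R-1)^{-3}-R^{-3}\bigr)=-\frac{1+\gamma+\gamma^2}{(R-1)^3}.$$

The inequality $1+\gamma+\gamma^2\le3\sqrt\gamma$ holds at $\gamma=\frac12$ and at $\gamma=1$, and hence between them by convexity. So $dm/dt\ge-3R^{-1/2}(R-1)^{-5/2}$. Since $dt=\sqrt{R/2}\,dR$,

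$$m(\pi/2)-m(\tau)\le\frac3{\sqrt2}\int_{2.2}^\infty\frac{dR}{(R-1)^{5/2}}=\sqrt{\frac{2}{1.2^3}}<1.08 .$$

Therefore $m(\tau)>0.02$.

(2) At either endpoint of $\mathcal A$ we have $D=O(|t-t_0|)$ near $t_0$, so $1/D$ is not integrable. By Fatou's lemma, $\int_0^\tau dt/D\to+\infty$ at both ends of the bounded interval $\mathcal A$. Its derivative is therefore unbounded above and below. The other two terms of (6) are bounded. ∎

## 4. Proof of Theorem B

Fix $\rho$. By Lemma 4(2), choose $\alpha_1,\alpha_2\in\mathcal A$ with $G(\alpha_1)<-M-2$ and $G(\alpha_2)>M+2$. Apply Lemma 3 with $j=0$, $|\eta|\le M$ and $\alpha$ between $\alpha_1$ and $\alpha_2$. For small $\mu$ we obtain a continuous family of ejection orbits, with $\Psi<-\mu$ at $\alpha_1$ and $\Psi>\mu$ at $\alpha_2$. By Lemma 1, the first continues as an excursion and the second as a ray.

Moving from $\alpha_1$ to $\alpha_2$, let $\alpha_*$ be the first value that gives a ray. Before $\alpha_*$, the angle of the apex depends continuously on $\alpha$, since $r''<0$. On the limiting ray $v>0$ and $r\to\infty$. Hence both the angle and the radius of the apex tend to infinity as $\alpha\to\alpha_*$.

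By the intermediate value theorem, the apex angle lies in $\pi\mathbb Z$ for a sequence of values of $\alpha$ tending to $\alpha_*$. At such an apex $q$ is real and $\operatorname{Re}(\bar qp)=r\dot r=0$, so $(q,p)^*=(q,p)$. The orbit after the apex is therefore the mirror image of the orbit before it, and it ends at the Sun. ∎

## 5. Gluing

We choose constants in the order $\rho,\beta,\mu_0$. Then, for each $\mu<\mu_0$, we choose $h$ and $N$.

### Coordinates

Fix $\rho$ large enough for Section 2 and Lemma 4, and such that $51C_0\rho^{-2}\le\frac1{16}$. Let $m=G'(\pi)>1/50$. Near $(\alpha,j)=(\pi,0)$, use on $\Sigma$ the coordinates

$$y=(y^+,y^-),\qquad y^\pm=j\pm m(\alpha-\pi),\qquad |y|=\max(|y^+|,|y^-|).$$

The reflection $y\mapsto y^*$ exchanges $y^+$ and $y^-$. The collision set is the line $j=\frac12(y^++y^-)=0$.

Let $B=\{|y|\le\beta\}$ and suppose $|\eta+G(\pi)|\le2$. By Lemma 3,

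$$y^+-\Psi(y)/\mu=m(\alpha-\pi)-G(\alpha)-\eta+O(\mu)\quad\text{in }C^1(B).$$

The main term has zero derivative at $\alpha=\pi$, and $\alpha$ is a $50$-Lipschitz function of $y$. So we can fix $\beta$, and then $\mu_0$, such that for $\mu<\mu_0$,

$$\Phi\text{ is }51\text{-Lipschitz}\quad\text{and}\quad y^+-\Psi/\mu\text{ is }\tfrac18\text{-Lipschitz on }B. \tag{7}$$

### The level

By Lemmas 1(3) and 3, the quantity $\bigl(\Psi(0)-e_0(\Phi(0))\bigr)/\mu$ is continuous in $\eta$, and differs from $\eta+G(\pi)$ by at most $1+O(\mu)$. For small $\mu_0$ it therefore changes sign on $|\eta+G(\pi)|\le2$. Fix $\mu<\mu_0$, and fix $h=\mu\eta$ such that

$$\Psi(0)=e_0(\Phi(0)). \tag{8}$$

Thus the orbit ejected from $y=0$ is parabolic.

### The alphabet

For a large integer $N$, let

$$\Lambda_-=\{-1/n:\ n\in\mathbb N,\ n\ge N\},\qquad \Lambda=\Lambda_-\cup[0,1/N]\subset\mathbb R .$$

The letter $-1/n$ stands for an excursion of about $n$ turns. A letter $c\ge0$ stands for escape with terminal speed $c$. Put

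$$\mathcal E_{-1/n}(a,\tilde a)=e(a,\,2\pi n-\tilde a),\qquad \mathcal E_c(a,\tilde a)=e_c(a).$$

For $\lambda\in\Lambda$, define $A_\lambda:B\times B\to\mathbb R$ by

$$A_\lambda(y,\tilde y)=y^+-\frac{\Psi(y)}\mu+\frac{\mathcal E_\lambda(\Phi(y),\Phi(\tilde y))}\mu .$$

Take $N\ge2+2\max_B|\Phi|$ with $51C_0/(\mu N)\le\frac1{16}$. Any two excursions occurring in $A_{-1/n}$ then overlap in length at least $n$. By Lemma 2 and (7), the last term of $A_\lambda$ is $\frac18$-Lipschitz. This gives (a) below. Properties (b) and (c) follow from Lemma 1 and (8).

- **(a)** Each $A_\lambda$ is $\frac14$-Lipschitz in the maximum norm.
- **(b)** $A_\lambda(y,\tilde y)$ is continuous in $\lambda$, and $A_0(0,0)=0$.
- **(c)** $A_0$ does not depend on $\tilde y$, and $A_\lambda<A_0$ for $\lambda<0$.

By (b) we may increase $N$ so that $|A_\lambda(0,0)|\le\beta/2$ for all $\lambda\in\Lambda$. Then $|A_\lambda|\le3\beta/4$ on $B\times B$, by (a).

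**Proposition 5.** *For every sequence $\boldsymbol\lambda=(\lambda_k)\in\Lambda^{\mathbb Z}$ there is a unique sequence $(y_k)\in B^{\mathbb Z}$ such that*

$$y_k^+=A_{\lambda_k}(y_k,y_{k+1}^*),\qquad y_{k+1}^-=A_{\lambda_k}(y_{k+1}^*,y_k)\qquad(k\in\mathbb Z). \tag{9}$$

*Moreover:*

1. *The map $\zeta(\boldsymbol\lambda)=y_0$ is continuous for the product topology and takes values in the interior of $B$. It satisfies $\zeta(\mathbf 0)=0$ and $y_k=\zeta(\sigma^k\boldsymbol\lambda)$, where $\sigma$ is the shift.*
2. *If $\lambda_k=-1/n$, the orbit of $y_k$ next meets $\Sigma$ at $y_{k+1}$. In between it has no collision, spends time at least $n/2$, and satisfies $\frac12\sqrt n\le\max|q|\le\rho+8n$.*
3. *If $\lambda_k=c\ge0$, the forward orbit of $y_k$ and the backward orbit of $y_{k+1}$ escape, without further collisions, and with $|p|\to c$.*
4. *If $\lambda_{k-1},\lambda_k\le0$ are not both zero, then $j<0$ at $y_k$. In particular $y_k\notin\mathcal S$.*

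*Proof.* The metric $\sup_k2^{-|k|}|y_k-\tilde y_k|$ on $B^{\mathbb Z}$ is complete and induces the product topology. The right sides of (9) define a map of $B^{\mathbb Z}$ into itself, whose $k$-th component involves only $y_{k-1},y_k,y_{k+1}$. By (a) it is a contraction with constant $\frac12$. By (b) its value at each point depends continuously on $\boldsymbol\lambda$. So it has a unique fixed point, which depends continuously on $\boldsymbol\lambda$. The rest of item 1 follows from uniqueness and the bound $|A_\lambda|\le3\beta/4$.

Write $a=\Phi(y_k)$ and $\tilde a=\Phi(y_{k+1}^*)$. Equations (9) say that

$$\Psi(y_k)=\mathcal E_{\lambda_k}(a,\tilde a),\qquad\Psi(y_{k+1}^*)=\mathcal E_{\lambda_k}(\tilde a,a).$$

Recall that an arc is determined by its initial angle and energy. If $\lambda_k=c\ge0$, the forward orbits of $y_k$ and $y_{k+1}^*$ therefore follow rays of terminal speed $c$. With Lemma 3 and reversibility, this proves item 3.

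If $\lambda_k=-1/n$, the first equation says that the orbit of $y_k$ follows the excursion $r(\phi)$ on $[a,2\pi n-\tilde a]$. Its mirror image $r(2\pi n-\phi)$ is the unique excursion on $[\tilde a,2\pi n-a]$. By the second equation, the forward orbit of $y_{k+1}^*$ follows this mirror image. Hence the backward orbit of $y_{k+1}$ follows the original excursion, and the two pieces form one orbit.

Lemma 3 excludes collisions and crossings of $\Sigma$ in between. The domain of the excursion has length between $n$ and $8n$. So the bounds in item 2 follow from $\omega\le2$, from (3) and from $|v|\le1$.

For item 4, properties (a)–(c) give $A_\lambda(y,\tilde y)\le\frac14|y|$ for $\lambda\le0$, with strict inequality if $\lambda<0$. Hence

$$y_k^+\le\tfrac14|y_k|,\qquad y_k^-\le\tfrac14|y_k|,$$

and at least one of these is strict. Suppose $y_k^++y_k^-\ge0$. Then $|y_k|=\max(y_k^+,y_k^-)\le\frac14|y_k|$, so $y_k=0$. This contradicts the strict inequality. ∎

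## 6. Proof of Theorem A

**Item 1.** For $n\ge N$ put $\lambda_0=-1/n$. Choose $\lambda_1,\lambda_2,\dots$ from the row $X$ of the following table, and $\lambda_{-1},\lambda_{-2},\dots$ from the row $Y$.

| Class | Letters |
|---|---|
| $\mathcal B$ | $-1/n,\ -1/n,\ \dots$ |
| $\mathcal{OS}$ | $-1/(n+1),\ -1/(n+2),\ \dots$ |
| $\mathcal P$ | $0,\ 0,\ 0,\ \dots$ |
| $\mathcal H$ | $c,\ 0,\ 0,\ \dots$ |

For $c=0$, Proposition 5(4) gives $j<0$ at $y_0$ and $y_1$. By continuity we can choose $c\in(0,1/n]$ so that this remains true. Every other point $y_k$ visited by the orbit of $y_0$ lies between two negative letters, so it is not a collision either.

By Proposition 5(2, 3), the orbit of $y_0$ is collision-free, is defined for all time, and belongs to $X^+\cap Y^-$. As $n\to\infty$ we have $\boldsymbol\lambda\to\mathbf 0$, and hence $y_0\to0\in\mathcal S$.

**Item 2.** Take $X=Y=\mathcal{OS}$ above. Then $\limsup|q|=\infty$ in both time directions. As $k\to\pm\infty$ we have $\sigma^k\boldsymbol\lambda\to\mathbf 0$, so $y_k\to0$. At these points $|q+\mu|=|u|^2\to0$ and $|p|=|w|/|u|\to\infty$, so $|\dot q|=|p-iq|\to\infty$. At the crossings of $|q|=\rho$, on the other hand, $|\dot q|$ is bounded.

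**Item 3.** The constant sequence $\lambda_k=-1/n$ gives a constant sequence $(y_k)$. This is a collision-free periodic orbit with $\max|q|\ge\frac12\sqrt n$. Its point $y_0$ tends to $0\in\mathcal S$ as $n\to\infty$.

**Item 4.** Let $\Pi=\{y\in\operatorname{int}B:\ j<0\}$. It is disjoint from $\mathcal S$, so it is a transverse section of the original flow on the level $h$. Let $\mathbb P$ be its first return map, and put $\mathcal X=\zeta(\Lambda_-^{\mathbb Z})$. By Proposition 5, $\mathcal X\subset\Pi$, the orbits through $\mathcal X$ are collision-free, and $\mathbb P\circ\zeta=\zeta\circ\sigma$ on $\Lambda_-^{\mathbb Z}$.

If $y=\zeta(\boldsymbol\lambda)\in\mathcal X$ and $\lambda_0=-1/n$, then

$$2\pi n=b(y)+\Phi\bigl((\mathbb Py)^*\bigr),$$

where $b(y)$ is the final angle of the excursion that starts at $\Phi(y)$ with energy $\Psi(y)$. By transversality, $b$, $\mathbb P$ and $\mathbb P^{-1}$ are continuous on $\mathcal X$. So $\lambda_0$, and hence every $\lambda_k$, is a continuous function of $y\in\mathcal X$. Thus $\zeta:\Lambda_-^{\mathbb Z}\to\mathcal X$ is a homeomorphism. Since $\Lambda_-$ is countably infinite and discrete, this is the required conjugacy.

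By continuity, $\overline{\mathcal X}$ contains $\zeta(\boldsymbol\lambda)$ whenever all $\lambda_k\le0$. The zero sequence gives the point $0\in\mathcal S$. Its forward orbit is a parabolic ejection orbit, and its backward orbit is a parabolic collision orbit. For each $n\ge N$, the sequence with $\lambda_0=-1/n$ and all other letters zero gives a collision-free orbit in $\mathcal P^+\cap\mathcal P^-$. By continuity of the regularized flow, each of these orbits lies entirely in the closure of the union of the orbits through $\mathcal X$. ∎

**Remark.** The set $\mathcal X$ is also hyperbolic. Near each of its points, the pair $(y,\hat y)=(y,\mathbb Py)$ satisfies (9) with a fixed letter. By (a), tangent vectors satisfy

$$|dy^+|,\ |d\hat y^-|\le\tfrac14\max(|dy|,|d\hat y|).$$

So $D\mathbb P$ maps the cone $|dy^+|\ge|dy^-|$ strictly into itself and expands its vectors by a factor of at least $4$. The same holds for $D\mathbb P^{-1}$ and the cone $|dy^-|\ge|dy^+|$.
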